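\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\thess}{\mathring{\mathrm{Hess}}{}^{\sigma}}
\newcommand{\eps}{\varepsilon}
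\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title[Existence and covariance of the mass aspect]
{Existence and covariance of the mass aspect function for measurable asymptotically hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gicquaud and Sakovich defined the mass and the mass aspect function of asymptotically hyperbolic metrics of regularity $L^\infty\cap W^{1,2}$, and proved their covariance for metrics in $W^{1,p}$, $p>n$, with a restricted range of decay rates. We prove covariance for measurable metrics which are uniformly equivalent to the hyperbolic metric and satisfy the natural $L^2$ decay condition. No derivative, continuity or smallness is assumed. In this class we give a necessary and sufficient condition for the mass aspect function to exist, and we show that it is covariant whenever it exists in both charts. The proof rests on the asymptotic rigidity of hyperbolic space for $L^p$ perturbations, which we establish for every $1\leq p<\infty$ and for the optimal range of weights.
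\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ADM mass of an asymptotically Euclidean manifold is computed in a chart at infinity, and it takes an argument to see that the result does not depend on the chart \cite{Bartnik}. The same question arises for the mass of asymptotically hyperbolic manifolds, introduced by Wang \cite{Wang} and by Chru\'sciel and Herzlich \cite{CH}. Its solution has two parts. One first shows that two charts differ by an isometry of the model, up to a correction which decays at infinity. This is known as asymptotic rigidity, see \cite{CN,CH}. One then shows that the correction does not contribute to the mass, by a cancellation which is explained in \cite{Michel}. Wang's mass is obtained by integrating a finer object, the mass aspect function, over the sphere at infinity. For metrics with a smooth conformal compactification its transformation law is studied in \cite{CDG}.

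Gicquaud and Sakovich \cite{GS} gave an ADM-type definition of the mass aspect function, which we now recall. Let $n\geq3$ and let $\bH^n$ be the unit ball of $\bR^n$ with the metric $b=\rho^{-2}|dx|^2$, where $\rho=(1-|x|^2)/2$. Given a chart at infinity $\Phi$ for $(M,g)$, put $e=\Phi_*g-b$. A function $v$ on the sphere at infinity $\bS$ determines a solution of $\Delta V=nV$ with $\rho V|_{\bS}=v$, and the mass aspect function is the linear form which sends $v$ to
\begin{equation}\label{eqGS}
p(e,V)=\lim_{k\to\infty}\int_{\bH^n}\big[V(\divg e-d\tr e)+(\tr e)\,dV-e(DV,\cdot)\big](-D\chi_k)\,d\mu .
\end{equation}
Here $(\chi_k)$ is an arbitrary sequence of cutoff functions exhausting $\bH^n$. The mass vector corresponds to $v=1,x^1,\dots,x^n$. It is shown in \cite{GS} that the mass vector exists if $\Phi_*g$ is uniformly equivalent to $b$, $e\in W^{1,2}_{1/2}$ and $\scal^g+n(n-1)\in L^1_1$ (the weighted spaces are recalled in Section \ref{secSpaces}). If also $e\in L^1_\delta$ with $\delta\in[-1,1]$, the limit exists for all $v\in C^{1-\delta}(\bS)$.

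The rigidity and covariance results \cite[Theorems 5.2, 5.10 and 5.12]{GS} require considerably more. They assume that in both charts
\begin{equation}\label{eqOld}
e\in W^{1,p}_\tau,\qquad p>n,\qquad \tau>\frac32,\qquad 2\leq\tau+\frac{n-1}{p}<n,
\end{equation}
and, for covariance, that $\tau+\frac{n-1}{p}>\frac n2$. In particular the metric is H\"older continuous and decays pointwise. For the mass aspect function one needs in addition $e\in L^1_\delta$ with $\delta>-1$, and $v$ has to lie in the closure of $C^\infty(\bS)$ in $C^{1-\delta}(\bS)$.

Our purpose is to remove these restrictions. We allow measurable metrics and bi-Lipschitz charts in which $\Phi_*g$ is uniformly equivalent to $b$. After an integration by parts, \eqref{eqGS} makes sense in this generality. We obtain the following results.
\begin{enumerate}
\item Asymptotic rigidity holds as soon as $e\in L^p_\tau$ in both charts, with
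\[
1\leq p<\infty,\qquad \tau+\frac{n-1}{p}\geq0
\]
(Theorem \ref{thmRigidity}). It fails for every smaller $\tau$.
\item Among charts with $e\in L^2_{1/2}$, the mass vector exists in all of them if it exists in one, and it is covariant (Theorem \ref{thmMass}).
\item In such a chart, the mass aspect function exists if and only if the mass vector exists and three components of the trace-free part of $e$, multiplied by $\rho$, $\rho^2$ and $\rho^3$, are integrable in the sense of distributions (Theorem \ref{thmExistence}). The latter condition always holds when $n=3$. For each $n\geq4$ there is a smooth metric having a mass vector for which it fails in every such chart.
\item If the mass aspect function exists on $C^\alpha(\bS)$, $0\leq\alpha\leq\infty$, in two such charts, then it is covariant on all of $C^\alpha(\bS)$, with no further hypothesis (Theorem \ref{thmAspect}). This is our main theorem.
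\end{enumerate}
In (4) it matters that the cutoff functions are arbitrary. If only radial ones are used, the statement for smooth $v$ remains true for $n\leq6$ and is false for $n\geq7$.

Related questions have been studied recently. In the asymptotically Euclidean case, Lundgren and Meco \cite{LM} proved results parallel to those of \cite{GS} for the mass, and LeFloch \cite{LeFloch} proved the invariance of the ADM mass in dimension three at the regularity $L^\infty\cap W^{1,2}$. Burkhardt-Guim \cite{BG} defined a mass for continuous metrics by moving the derivatives onto a cutoff function. Li \cite{Li} adapted this to the hyperbolic setting and left open the dependence on the chart. Theorem \ref{thmMass} applies to continuous metrics when the mass exists along all cutoff sequences; we do not examine whether the hypotheses of \cite{Li} imply this.

The proof of rigidity in \cite{GS} relies on eigenfunctions of $\Delta^g$. Ours uses no elliptic theory for $g$. The isometry is found by blowing up the boundary map at a point of differentiability, as in proofs of Mostow's theorem \cite{Mostow,DK}. The decay of the correction is then derived from the estimate of Friesecke, James and M\"uller \cite{FJM} and from a representation formula of the kind introduced by Reshetnyak \cite{Reshetnyak} and Smith \cite{Smith}. A rigidity estimate on compact Riemannian manifolds is proved in \cite{CDM24}.

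The paper is organized as follows. Section \ref{secPrelim} contains the definitions and the classical results that we use. In Section \ref{secEigen} we expand the Hessian of an eigenfunction at infinity. The existence criterion is proved in Section \ref{secExistence}. Section \ref{secCharts} deals with changes of chart: we prove rigidity in Section \ref{secRigidity} and covariance in Section \ref{secCovariance}, and give counterexamples in Section \ref{secExamples}.

\section{Preliminaries}\label{secPrelim}

Throughout, $n\geq3$. The connection $D$, the measure $d\mu$, the distance $d$, the balls $B_R(x)$ and all operations on tensors refer to $b$. If $r=d(0,\cdot)$ and $\sigma$ is the round metric on $\bS$, then
\[
b=dr^2+s^{-2}\sigma,\qquad s:=\frac1{\sinh r},\qquad \rho=\frac1{1+\cosh r}.
\]
Since $|d\log\rho|\leq1$, the values of $\rho$ at points a bounded distance apart are comparable. The integral $\int\rho^a\,d\mu$ is finite exactly when $a>n-1$. For an isometry $A$ of $\bH^n$, the function $|A'|:=(\rho\circ A)/\rho$ is smooth and positive on the closed ball.

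\begin{definition}\label{defChart}
Let $g$ be a measurable Riemannian metric on a manifold $M$. A \emph{chart at infinity} is a locally bi-Lipschitz homeomorphism $\Phi:M\setminus K\to\bH^n\setminus K'$, with $K$ and $K'$ compact, such that
\begin{itemize}
\item a sequence tends to infinity in $M$ if and only if its image tends to infinity in $\bH^n$,
\item $C^{-1}b\leq\Phi_*g\leq Cb$ almost everywhere, for some constant $C$.
\end{itemize}
We put $e=\Phi_*g-b$ outside $K'\cup B_2(0)$, and $e=0$ on this set. The chart is \emph{admissible} if $\int\rho^{-1}|e|^2\,d\mu<\infty$.
\end{definition}

The charts of order $\tau\geq1/2$ of \cite[Definition 2.1]{GS} are admissible, the first condition being ensured there by completeness.

\subsection{Function spaces and integrable distributions}\label{secSpaces}

A tensor field $f$ belongs to $W^{m,p}_\tau$ if $\rho^{-\tau}D^if\in L^p(d\mu)$ for $0\leq i\leq m$, and $L^p_\tau=W^{0,p}_\tau$. Such conditions are only meant to hold near infinity, that is, outside some ball. For a smooth tensor field we write $f=\cO(\rho^a)$ if $\rho^{-a}|D^mf|$ is bounded for every $m$. For a sequence of fields the bounds have to be uniform along the sequence. On $\{r\geq1\}$ the fields $dr$, $s/\rho$ and $\rho/s$ are $\cO(1)$, and a smooth covariant $m$-tensor on $\bS$, extended independently of $r$, is $\cO(s^m)$.

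A \emph{cutoff sequence} is a sequence $\chi_k=\cO(1)$ of smooth compactly supported functions with values in $[0,1]$ such that, on any given compact set, $\chi_k=1$ for large $k$. We fix a smooth nonincreasing function $\chi$ on $\bR$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and call $\chi(r-k)$ the \emph{radial} cutoff sequence. A \emph{test sequence} is a sequence $\varphi_k=\cO(1)$ of smooth compactly supported tensor fields such that, on any given compact set, $\varphi_k=0$ for large $k$.

\begin{definition}
We denote by $\cI$ the space of tensor-valued distributions $f$ such that $(f,\varphi_k)\to0$ for every test sequence.
\end{definition}

This is the analogue of Schwartz's space of integrable distributions, and the next lemma is classical on $\bR^n$, see \cite{DV}. Membership in $\cI$ depends only on the behavior near infinity. The space $\cI$ contains $L^1$, and it is stable under covariant differentiation and under contraction with fields that are $\cO(1)$.

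\begin{lemma}\label{lmIntegrable}
A scalar distribution $f$ on $\bH^n$ belongs to $\cI$ if and only if $(f,\chi_k)$ converges in $\bR$ for every cutoff sequence. The limit is then independent of the sequence.
\end{lemma}

\begin{proof}
Subsequences of cutoff sequences are cutoff sequences, and the difference of two cutoff sequences is a test sequence. So if $f\in\cI$, then $(f,\chi_k)$ is a Cauchy sequence whose limit does not depend on $(\chi_k)$.

Conversely, let $(\varphi_k)$ be a test sequence, scaled so that $|\varphi_k|\leq1/2$. By averaging two translates of $\chi(r)$ we find a cutoff sequence with $\chi_k=1/2$ on $\supp\varphi_k$ for large $k$. The sequence obtained by interlacing $\chi_k$ and $\chi_k+\varphi_k$ is a cutoff sequence. Convergence along it gives $(f,\varphi_k)\to0$.
\end{proof}

\subsection{The linearized scalar curvature}

The linearization of the scalar curvature at $b$ and its formal adjoint are
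\[
Le=\divg\divg e-\Delta\tr e+(n-1)\tr e,\qquad L^*f=\hess f-(\Delta f)b+(n-1)fb .
\]
Since $\divg\hess f=d\Delta f-(n-1)df$, we have
\begin{equation}\label{eqDivFree}
\divg L^*f=0\qquad\text{for every function }f.
\end{equation}
If $e\in W^{1,2}_{\mathrm{loc}}$ near infinity, the scalar curvature is defined there as a distribution, and \cite[Proposition 2.2]{GS} gives
\begin{equation}\label{eqScal}
\scal^g+n(n-1)=Le+Q_0+\divg Q_1,\qquad |Q_0|+|Q_1|\lesssim|e|^2+|De|^2 .
\end{equation}

\subsection{Quasi-isometries and geometric rigidity}

We need three classical results. For the first two, see \cite{Mostow,Vaisala,DK}.
\begin{enumerate}
\item[(R1)] A quasi-isometry of $\bH^n$ maps every geodesic line (or ray) to within bounded Hausdorff distance of a geodesic line (or ray). The bound depends only on the quasi-isometry constants. The induced map of $\bS$ is a quasiconformal homeomorphism.
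\item[(R2)] A quasiconformal homeomorphism of a sphere of dimension at least $2$ and its inverse preserve null sets. It is differentiable almost everywhere, with invertible differential. If the differential is almost everywhere a similarity, the map is a M\"obius transformation.
\item[(R3)] Let $1<q<\infty$, let $B\subset\bR^n$ be a Euclidean ball and let $F:B\to\bR^n$ be a bi-Lipschitz embedding, with Jacobian matrix $\partial F$. There is $Q\in O(n)$ such that
\[
\int_B|\partial F-Q|^q\,dx\leq C(n,q)\int_B|\partial F^T\partial F-I|^q\,dx .
\]
\end{enumerate}
Statement (R3) follows from \cite[Theorem 3.1]{FJM} for $q=2$ and from \cite{CDM14} in general. These papers bound the left-hand side, for some $Q\in SO(n)$, by $C\int_B\dist(\partial F,SO(n))^q\,dx$. The determinant of a bi-Lipschitz embedding of $B$ has constant sign, which we can make positive by a reflection. Then $\dist(\partial F,SO(n))\leq|\partial F^T\partial F-I|$.

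By (R1), a quasi-isometry which induces the identity on $\bS$ is at bounded distance from the identity. Indeed, it sends a point $x$ uniformly close to each of two orthogonal geodesics through $x$.

\section{Asymptotics for eigenfunctions of the Laplacian}\label{secEigen}

We start from the following facts \cite[Propositions 3.2 and 3.6]{GS}. For $v\in C^0(\bS)$ there is a unique solution $V=\cD(v)$ of $\Delta V=nV$ such that $\rho V$ extends continuously to the closed ball with boundary value $v$. It satisfies $|D^mV|\leq C_m\|v\|_{C^0}\,\rho^{-1}$ for all $m$. The tensor
\[
T_V:=L^*V=\hess V-Vb
\]
is trace-free, and
\begin{equation}\label{eqTHolder}
|T_V|\lesssim\rho^{\alpha-1}\qquad\text{if }v\in C^\alpha(\bS),\ 0\leq\alpha\leq2 .
\end{equation}
For $0\leq\alpha\leq\infty$ we put $\cE^\alpha=\cD(C^\alpha(\bS))$. The tensor $T_V$ vanishes for $V$ in the space $\cN=\cD(\mathrm{span}\{1,x^1,\dots,x^n\})$, which contains $\cosh r=\cD(1)$. Isometries preserve $\cN$ and $\cE^\alpha$, and $\cD(v)\circ A=\cD(|A'|^{-1}\,v\circ A)$.

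We need to know the size of each component of $T_V$. Write $dr\odot\omega=dr\otimes\omega+\omega\otimes dr$. Over $\{r\geq1\}$ the bundle of trace-free symmetric $2$-tensors is the orthogonal sum of
\begin{gather*}
E_1=\{\gamma:\ \tr\gamma=0,\ \gamma(\partial_r,\cdot)=0\},\qquad
E_2=\{dr\odot\omega:\ \omega(\partial_r)=0\},\\
E_3=\bR\,\Sigma,\qquad\text{where }\Sigma=dr^2-\tfrac1{n-1}s^{-2}\sigma .
\end{gather*}
The orthogonal projection $\pi_j$ from symmetric $2$-tensors onto $E_j$ is $\cO(1)$. We denote by $\thess$ the trace-free Hessian on $\bS$.

\begin{proposition}\label{propExpansion}
Let $v\in C^\infty(\bS)$, $V=\cD(v)$ and $v_1=\frac1{2(n-1)}(\Delta_\sigma+n-1)v$. Then
\begin{align*}
\pi_1T_V&=s^{-1}\,\thess v+\cO(s^{5/2}),\\
\pi_2T_V&=-2s\,dr\odot dv_1+\cO(s^{5/2}),\\
\pi_3T_V&=\begin{cases}\cO(s^{5/2})&\text{if }n=3,\\
\frac{2}{n-3}\,s^3(\Delta_\sigma v_1)\,\Sigma+\cO(s^{7/2})&\text{if }n\geq4.\end{cases}
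\end{align*}
In particular $T_V=\cO(\rho)$ and $T_V(\partial_r,\cdot)=\cO(\rho^2)$.
\end{proposition}

\begin{proof}
We have $\partial_rs^a=-a\coth(r)s^a$ and $\partial_r^2s^a=a^2s^a+a(a+1)s^{a+2}$. Hence, for $w\in C^\infty(\bS)$,
\begin{equation}\label{eqIndicial}
(\Delta-n)(s^aw)=(a+1)(a-n)s^aw+s^{a+2}\big(\Delta_\sigma+a(a+2-n)\big)w .
\end{equation}
If $n=3$, put $v_2=0$ and $a=5/2$. If $n\geq4$, put $v_2=\frac1{4(n-3)}(\Delta_\sigma+3-n)v_1$ and $a=7/2$. By \eqref{eqIndicial}, the function $W=V-s^{-1}v-sv_1-s^3v_2$ satisfies $(\Delta-n)W=\cO(s^a)$. Moreover $W=o(\cosh r)$.

Since $-1<a<n$, we have $(\Delta-n)s^a\leq-cs^a$ near infinity, with $c>0$. The maximum principle gives $|W|\leq Cs^a+\eps\cosh r$ for every $\eps>0$, with $C$ independent of $\eps$. Letting $\eps\to0$ and applying interior Schauder estimates, we get
\begin{equation}\label{eqVExpansion}
V=s^{-1}v+sv_1+s^3v_2+\cO(s^a).
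\end{equation}
We insert this in the identities
\[
\pi_1T_V=\thess V,\qquad T_V(\partial_r,X)=X\big(\partial_rV-\coth(r)V\big),\qquad \pi_3T_V=(\partial_r^2V-V)\Sigma,
\]
where $X$ is tangent to $\bS$. This gives the first two formulas, and $\partial_r^2V-V=(2v_1+8v_2)s^3+\cO(s^a)$. For $n\geq4$ we have $2v_1+8v_2=\frac2{n-3}\Delta_\sigma v_1$.
\end{proof}

Thus, for $n\geq4$ and $V\in\cE^\infty$, the field $\widehat T_V:=\sum_{j=1}^3s^{-j}\pi_jT_V$ is $\cO(1)$. These fields span the trace-free tensors uniformly at infinity:

\begin{lemma}\label{lmSpan}
Let $n\geq4$. There are $V_1,\dots,V_m\in\cE^\infty$ and tensor fields $Z_1,\dots,Z_m=\cO(1)$ such that, near infinity, every trace-free symmetric $2$-tensor $\gamma$ satisfies
\[
\gamma=\sum_{i=1}^m\langle\widehat T_{V_i},\gamma\rangle Z_i .
\]
\end{lemma}

\begin{proof}
Take a parallel frame along the ray from $0$ to $\xi\in\bS$. By Proposition \ref{propExpansion}, the three components of $\widehat T_V$ converge as $r\to\infty$, uniformly in $\xi$, to
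\[
\thess v(\xi),\qquad-2\,dv_1(\xi),\qquad\tfrac2{n-3}\Delta_\sigma v_1(\xi).
\]
At a given $\xi$ these can be prescribed arbitrarily. Indeed, in normal coordinates $\theta$ centered at $\xi$, we prescribe the first with a quadratic polynomial, then the second by adding a combination of the functions $\theta^i|\theta|^2$, and then the third by adding a multiple of $|\theta|^4$. No step alters the quantities fixed before it.

By compactness of $\bS$, there are $V_1,\dots,V_m$ for which the limits span at every $\xi$. The endomorphism $G=\sum_i\langle\widehat T_{V_i},\cdot\rangle\widehat T_{V_i}$ of $E_1\oplus E_2\oplus E_3$ is then uniformly positive near infinity. As $G=\cO(1)$, we also have $G^{-1}=\cO(1)$. Take $Z_i=G^{-1}\widehat T_{V_i}$.
\end{proof}

\section{Existence of the mass aspect function}\label{secExistence}

Fix an admissible chart. For $V\in\cE^0$ and a cutoff sequence $(\chi_k)$, set
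\begin{equation}\label{eqFlux}
\cF(e,V,\chi_k):=\int\big\langle e,\,L^*(\chi_kV)-\chi_kT_V\big\rangle\,d\mu=\big(VLe-\langle T_V,e\rangle,\ \chi_k\big).
\end{equation}
The tensor $L^*(\chi_kV)-\chi_kT_V$ is supported in $\supp d\chi_k$. If $e\in W^{1,1}_{\mathrm{loc}}$ near this set, one integration by parts shows that $\cF(e,V,\chi_k)$ is the integral in \eqref{eqGS}. This form of the integral appears in the proof of \cite[Lemma 4.6]{GS}.

\begin{definition}
We say that $p(e,V)$ \emph{exists} if $\cF(e,V,\chi_k)$ converges in $\bR$ for every cutoff sequence, and we then let $p(e,V)$ be the common limit. The \emph{mass vector exists} if $p(e,V)$ exists for all $V\in\cN$. The \emph{mass aspect function exists on $C^\alpha(\bS)$} if $p(e,V)$ exists for all $V\in\cE^\alpha$. It is the linear form $P(e,v)=p(e,\cD(v))$.
\end{definition}

The cutoff functions in \cite{GS} are only required to be uniformly Lipschitz. So whenever $p(e,V)$ is defined in the sense of that paper, it exists in the present sense and has the same value.

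\begin{theorem}\label{thmExistence}
The following statements hold in any admissible chart.
\begin{enumerate}
\item The mass vector exists if and only if $\rho^{-1}Le\in\cI$. When $e\in W^{1,2}_{1/2}$, this is equivalent to $\rho^{-1}(\scal^g+n(n-1))\in\cI$.
\item If the mass vector exists and $V\in\cE^0$, then $p(e,V)$ exists if and only if $\langle T_V,e\rangle\in\cI$.
\item The mass aspect function exists on $C^\infty(\bS)$ if and only if the mass vector exists and
\begin{equation}\label{eqCriterion}
\rho^j\,\pi_je\in\cI\qquad\text{for }j=1,2,3 .
\end{equation}
The condition of index $j$ is automatically satisfied when $n\leq2j+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eqFlux} and Lemma \ref{lmIntegrable}, $p(e,V)$ exists if and only if $VLe-\langle T_V,e\rangle\in\cI$. For $V=\cosh r$ we have $T_V=0$, and both $\rho V=1-\rho$ and its inverse are $\cO(1)$. So $p(e,\cosh r)$ exists if and only if $\rho^{-1}Le\in\cI$. In that case $VLe\in\cI$ for every $V\in\cE^0$, because $\rho V=\cO(1)$. This proves (2) and the first part of (1). The second part follows from \eqref{eqScal}, since $\rho^{-1}Q_0$ and $\rho^{-1}Q_1$ are in $L^1$.

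We turn to (3). By the Cauchy--Schwarz inequality,
\[
\Big(\int\rho^j|e|\,d\mu\Big)^2\leq\int\rho^{-1}|e|^2\,d\mu\int\rho^{2j+1}\,d\mu,
\]
which is finite if $n\leq2j+1$. This proves the last assertion. It also settles the case $n=3$, where $|\langle T_V,e\rangle|\lesssim\rho|e|\in L^1$ for all $V\in\cE^\infty$.

Let $n\geq4$ and put $\widehat e=\sum_js^j\pi_je$. Condition \eqref{eqCriterion} is equivalent to $\widehat e\in\cI$, and $\langle T_V,e\rangle=\langle\widehat T_V,\widehat e\,\rangle$. If $\widehat e\in\cI$, this function belongs to $\cI$ for all $V\in\cE^\infty$, since $\widehat T_V=\cO(1)$. Conversely, if it does, Lemma \ref{lmSpan} gives $\widehat e=\sum_i\langle T_{V_i},e\rangle Z_i\in\cI$. We conclude by (2).
\end{proof}

\begin{remark}
Part (1) identifies, for smooth cutoff functions, the class of scalar curvatures sought in \cite[Remark 4.7]{GS}. Part (3) should be compared with $e\in L^1_{-1}$, the weakest of the sufficient conditions in \cite{GS}, which puts the weight $\rho$ on all components of $e$.
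\end{remark}

\section{Changes of the chart at infinity}\label{secCharts}

In this section $\partial$ denotes partial derivatives in the coordinates of the ball, and arrays of components are measured with the Euclidean norm. For a $2$-tensor $\gamma$ we let $\overline\gamma$ be the matrix $(\rho^2\gamma_{ij})$, so that $|\overline\gamma|=|\gamma|$.

\subsection{A Hardy--Korn inequality}

For $u:\bR^n\to\bR^n$ let
\[
Su=\tfrac12(\partial u+\partial u^T)-\tfrac1n(\tr\partial u)I .
\]

\begin{lemma}\label{lmHardy}
Let $1\leq p<\infty$ and let $w$ be a positive function of $\rho$ such that $\rho^{1/2-n}w$ is nonincreasing in $\rho$. If $u:\bR^n\to\bR^n$ is Lipschitz and vanishes outside the unit ball, then the array $y=u/\rho$ satisfies
\[
\int_{\bH^n}w\,|y|^p\,d\mu\leq C(n,p)\int_{\bH^n}w\,|Su|^p\,d\mu .
\]
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth with compact support in $\bR^n$. Put $S=Su$, $\phi=\frac1n\tr\partial u$ and $\epsilon=S+\phi I$. Then
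\begin{gather*}
\partial_i\partial_ju_l=\partial_i\epsilon_{jl}+\partial_j\epsilon_{il}-\partial_l\epsilon_{ij},\\
(n-2)\partial_i\partial_j\phi+\delta_{ij}\,\partial_l\partial_l\phi=\partial_i\partial_lS_{lj}+\partial_j\partial_lS_{li}-\partial_l\partial_lS_{ij}.
\end{gather*}
As $n\geq3$, the second identity and its trace determine $\partial^2\phi$. Hence the third derivatives of $u$ are linear combinations, with constant coefficients, of second derivatives of $Su$.

Fix $x\neq0$. For every unit vector $\omega$ we have $u(x)=-\frac12\int_0^\infty t^2\frac{d^3}{dt^3}u(x+t\omega)\,dt$. We average this against a smooth probability density supported in $\{\omega:\omega\cdot x\geq|x|/2\}$, obtained by rotating a fixed one. This expresses $u(x)$ as the integral of $\partial^2Su(x+\cdot)$ against a kernel which is homogeneous of degree $3-n$ and smooth off the origin. Two integrations by parts, which produce no term at the origin, give
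\begin{equation}\label{eqCone}
|u(x)|\lesssim\int_{\Gamma_x}\frac{|Su(x')|}{|x-x'|^{n-1}}\,dx',\qquad
\Gamma_x=\{x+t\omega:\ t\geq0,\ \omega\cdot x\geq|x|/2\}.
\end{equation}
By mollification, \eqref{eqCone} holds for $u$ as in the statement.

If $x'\in\Gamma_x$ then $|x'|\geq|x|+|x-x'|/2$. So for $x'\in\Gamma_x\cap\bH^n$ we have $\rho(x)\geq\max\{\rho(x'),|x-x'|/4\}$. H\"older's inequality now yields
\[
|y(x)|^p\lesssim\frac1{\rho(x)}\int_{\Gamma_x\cap\bH^n}\frac{|Su(x')|^p}{|x-x'|^{n-1}}\,dx' .
\]
Put $\widetilde w=\rho^{-n}w$. For $x'\in\Gamma_x\cap\bH^n$ the assumption on $w$ gives $\widetilde w(x)\leq\widetilde w(x')\rho(x')^{1/2}\rho(x)^{-1/2}$. Therefore
\[
\int_{\{x:\,x'\in\Gamma_x\}}\frac{\widetilde w(x)\,dx}{\rho(x)|x-x'|^{n-1}}
\lesssim\widetilde w(x')\rho(x')^{1/2}\int_0^\infty\max\{\rho(x'),t/4\}^{-3/2}\,dt\lesssim\widetilde w(x'),
\]
and the lemma follows from Fubini's theorem.
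\end{proof}

\subsection{Asymptotic rigidity for measurable metrics}\label{secRigidity}

\begin{theorem}\label{thmRigidity}
Let $1\leq p<\infty$ and $\tau+\frac{n-1}p\geq0$. Let $\Phi_1$, $\Phi_2$ be charts at infinity for $(M,g)$ such that $e_1,e_2\in L^p_\tau$. There is a unique isometry $A$ of $\bH^n$ such that, near infinity,
\[
\Phi_2\circ\Phi_1^{-1}(x)=A\big(\exp_x\zeta(x)\big)
\]
for a bounded vector field $\zeta$. Furthermore:
\begin{enumerate}
\item $\zeta\in W^{1,\infty}_0\cap L^p_\tau$;
\item if $p>1$, then $\zeta\in W^{1,p}_\tau$;
\item if $p>1$ and $e_1,e_2\in W^{1,p}_\tau$, then $\zeta\in W^{2,p}_\tau$.
\end{enumerate}
\end{theorem}

Part (3) under the restrictions \eqref{eqOld} is \cite[Theorem 5.2]{GS}. We divide the proof into claims. Put $F=\Phi_2\circ\Phi_1^{-1}$. This is a homeomorphism between two neighborhoods of infinity, and $\Lambda^{-2}b\leq F^*b\leq\Lambda^2b$ for some $\Lambda$. So $F$ and $F^{-1}$ are $\Lambda$-Lipschitz on every ball contained in their domains. Near infinity,
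\begin{equation}\label{eqH}
h:=F^*b-b=e_1-F^*e_2 .
\end{equation}
At this stage we do not know that $h\in L^p_\tau$, because $\rho\circ F$ has not yet been compared with $\rho$.

\begin{claim}\label{clQI}
Near infinity, $F$ coincides with a quasi-isometry of $\bH^n$.
\end{claim}

\begin{proof}
Choose $r_1$ such that $F$ and $F^{-1}$ are defined on $\{r\geq r_1\}$. Two points $x,x'$ of this set are joined within it by a path of length at most $d(x,x')+\pi\sinh r_1$. Redefine both maps to be constant on $B_{r_1}(0)$. The resulting maps increase distances at most by the factor $\Lambda$ and an additive constant. Their compositions in either order are the identity outside a bounded set. Hence they are quasi-isometries.
\end{proof}

\begin{claim}\label{clBlowUp}
Let $x_k\to\infty$ be such that $\int_{B_R(x_k)}|h|^p\,d\mu\to0$ for every $R$. Let $I_k$, $J_k$ be isometries such that $I_k(0)=x_k$ and $J_k(F(x_k))$ is bounded. Then a subsequence of $F_k=J_k\circ F\circ I_k$ converges locally uniformly to an isometry of $\bH^n$.
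\end{claim}

\begin{proof}
On any fixed ball, $F_k$ and $F_k^{-1}$ are defined, uniformly bounded and $\Lambda$-Lipschitz for large $k$. Along a subsequence they converge locally uniformly to mutually inverse maps $F_\infty$ and $F_\infty^{-1}$. The operator norms of their differentials satisfy
\[
\|dF_k\|\leq1+|h|\circ I_k,\qquad\|dF_k^{-1}\|\leq1+\Lambda^2|h|\circ I_k\circ F_k^{-1},
\]
and both right-hand sides tend to $1$ in $L^1_{\mathrm{loc}}$. If $\phi$ is a $1$-Lipschitz function, then $d(\phi\circ F_k)$ converges weakly to $d(\phi\circ F_\infty)$, so $|d(\phi\circ F_\infty)|\leq1$ almost everywhere. Taking for $\phi$ the distance to a point, we see that $F_\infty$ is $1$-Lipschitz. The same holds for $F_\infty^{-1}$.
\end{proof}

\begin{claim}\label{clMobius}
The boundary map $f:\bS\to\bS$ of $F$ is a M\"obius transformation.
\end{claim}

\begin{proof}
Let $c_\xi$ be the unit speed ray from $0$ to $\xi\in\bS$. Since $n-1\geq-p\tau$, Fubini's theorem gives, for $i=1,2$ and every $R$,
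\[
\int_{\bS}\int_1^\infty\int_{B_{R+1}(c_\xi(t))}|e_i|^p\,d\mu\,dt\,d\xi\leq C_R\int\rho^{n-1}|e_i|^p\,d\mu<\infty .
\]
We have $B_R(c_\xi(t))\subset B_{R+1}(c_\xi(t'))$ for $t\leq t'\leq t+1$. So there is a set $\Omega\subset\bS$ of full measure such that
\[
\lim_{t\to\infty}\int_{B_R(c_\xi(t))}\big(|e_1|^p+|e_2|^p\big)\,d\mu=0\qquad\text{for all }\xi\in\Omega\text{ and all }R .
\]
By (R1) and (R2), almost every $\xi$ lies in $\Omega\cap f^{-1}(\Omega)$ and is a point where $f$ has an invertible differential. It is enough to show that this differential is a similarity.

Fix such a $\xi$ and let $x_k=c_\xi(\log k)$. By (R1), the points $F(x_k)$ tend to infinity within a bounded distance of $c_{f(\xi)}$. Since $F(B_R(x_k))\subset B_{\Lambda R}(F(x_k))$, we deduce from \eqref{eqH} that $\int_{B_R(x_k)}|h|^p\,d\mu\to0$ for every $R$.

Identify the source and the target with the upper half-space, in such a way that $\xi$ and $f(\xi)$ become the origin of $\bR^{n-1}$ and $x_k$ becomes $o/k$, where $o$ is the point at height $1$ above the origin. Let $\ell$ be the differential of $f$ at the origin. The maps $F_k=kF(\cdot/k)$ are quasi-isometries with the same constants, and their boundary maps $f_k$ converge pointwise on $\bR^{n-1}$ to $\ell$.

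Choose orthonormal vectors $\eta_1,\eta_2\in\bR^{n-1}$. The two geodesics with endpoints $\pm\eta_1$ and $\pm\eta_2$ pass through $o$. By (R1), $F_k(o)$ is uniformly close to the geodesics with endpoints $f_k(\pm\eta_1)$ and $f_k(\pm\eta_2)$. These converge to two geodesics with no common endpoint, so $F_k(o)$ is bounded. By Claim \ref{clBlowUp}, a subsequence of $F_k$ converges to an isometry $F_\infty$.

Let $\eta\in\bR^{n-1}$. The image under $F_k$ of the ray from $o$ to $\eta$ lies uniformly close to the ray from $F_k(o)$ to $f_k(\eta)$. Passing to the limit, we find that the boundary value of $F_\infty$ at $\eta$ is $\ell(\eta)$. The linear map $\ell$ is therefore a M\"obius transformation, hence a similarity.
\end{proof}

Let $A$ be the isometry with boundary map $f$. Then $A^{-1}\circ F$ is at bounded distance from the identity near infinity, and no other isometry has this property. This proves the first assertion of the theorem. Replacing $\Phi_2$ by $A^{-1}\circ\Phi_2$ replaces $e_2$ by $A^*e_2$, which lies in the same weighted spaces. We assume from now on that $A=\id$.

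The function $\kappa=(\rho\circ F)/\rho$ is now bounded above and below by positive constants, so $h\in L^\infty\cap L^p_\tau$. Fix a large $r_0$. Let $u$ be the product of $F(x)-x$ with a smooth function which is $0$ on $\{r\leq r_0-1\}$ and $1$ on $E=\{r\geq r_0\}$, and let $y=u/\rho$. On $E$ we have
\begin{gather}
\kappa=1-x\cdot y-\tfrac12\rho|y|^2,\qquad\cosh d(x,F(x))=1+\frac{|y|^2}{2\kappa},\label{eqKappa}\\
(I+\partial u)^T(I+\partial u)=\kappa^2(I+\overline h).\label{eqStrain}
\end{gather}
Thus $y$ and $\partial u$ are bounded and $|\kappa-1|\lesssim|y|$. In particular $u$, extended by zero, is Lipschitz on $\bR^n$. The trace-free part of \eqref{eqStrain} gives
\begin{equation}\label{eqSu}
|Su|\lesssim|h|+|\partial u|^2\qquad\text{on }E .
\end{equation}
The quadratic term is not small pointwise. The next two claims serve to control it.

\begin{claim}\label{clSmall}
For every $\eps>0$ there are $R$ and $C_\eps$ such that
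\[
|y(x)|^{2p}\leq\eps|y(x)|^p+C_\eps\int_{B_R(x)}|h|^p\,d\mu\qquad\text{whenever }r(x)\geq r_0+R .
\]
\end{claim}

\begin{proof}
Otherwise, since $y$ is bounded, there are points $x_k$ with $r(x_k)\geq r_0+k$, $|y(x_k)|^p>\eps$ and $\int_{B_k(x_k)}|h|^p\,d\mu\to0$. Apply Claim \ref{clBlowUp} with $J_k=I_k^{-1}$. The limit is an isometry at bounded distance from the identity, so it is the identity. Hence $d(x_k,F(x_k))\to0$ along a subsequence, which contradicts \eqref{eqKappa}.
\end{proof}

\begin{claim}\label{clGradient}
Let $1<q<\infty$ and let $w>0$ be such that $\log w$ is Lipschitz on $\bH^n$. Then
\[
\int_{\{r\geq r_0+2\}}w\,|\partial u|^q\,d\mu\leq C\int_Ew\,\big(|h|^q+|y|^q\big)\,d\mu,
\]
where $C$ depends on $w$ only through the Lipschitz constant of $\log w$.
\end{claim}

\begin{proof}
Let $r(x)\geq r_0+1$. The set $B=B_1(x)\subset E$ is a Euclidean ball of radius comparable to $\rho(x)$. By \eqref{eqStrain} we have $|\partial F^T\partial F-I|\lesssim|h|+|y|$. So (R3) provides $Q\in O(n)$ with
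\[
\int_B|\partial F-Q|^q\,d\mu\lesssim\int_B\big(|h|^q+|y|^q\big)\,d\mu .
\]
Take $\phi\in C_c^\infty(B)$ with $\int\phi\,dx=1$ and $|\phi|+\rho|\partial\phi|\lesssim\rho^{-n}$. Then
\[
|Q-I|=\Big|\int\phi\,(Q-\partial F)\,dx-\int u\otimes\partial\phi\,dx\Big|\lesssim\int_B\big(|\partial F-Q|+|y|\big)\,d\mu .
\]
It follows that $\int_B|\partial u|^q\,d\mu\lesssim\int_B(|h|^q+|y|^q)\,d\mu$. Multiply by $w(x)$ and integrate in $x$.
\end{proof}

\begin{claim}\label{clDecay}
We have $y\in L^p_\tau$. If $p>1$, then also $\partial u\in L^p_\tau$.
\end{claim}

\begin{proof}
For $N\geq1$ let $w_N=\min\{\rho^{-p\tau},N\rho^{n-1/2}\}$. The integral $Y_N=\int w_N|y|^p\,d\mu$ is finite because $y$ is bounded. Since $p\tau+n-\frac12>0$, the weight $w_N$ satisfies the assumption of Lemma \ref{lmHardy}. The Lipschitz constant of $\log w_N$ is bounded independently of $N$, and the same is true of all constants below.

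We apply successively Lemma \ref{lmHardy} with \eqref{eqSu}, Claim \ref{clGradient} with $q=2p$, and Claim \ref{clSmall}. Using $w_N\leq\rho^{-p\tau}$ and $h\in L^\infty\cap L^p_\tau$ to bound the terms containing $h$ and the integrals over compact sets, we obtain
\[
Y_N\leq C_1+C_1\int_{\{r\geq r_0+2\}}w_N|\partial u|^{2p}\,d\mu
\leq C_2+C_2\int_Ew_N|y|^{2p}\,d\mu\leq C_3(\eps)+C_2\,\eps\,Y_N .
\]
Choose $\eps=1/(2C_2)$ and let $N\to\infty$. By monotone convergence, $y\in L^p_\tau$. If $p>1$, Claim \ref{clGradient} with $q=p$ and $w=\rho^{-p\tau}$ gives $\partial u\in L^p_\tau$.
\end{proof}

The last claim uses (R3) on small balls to gain a derivative, as in the compactness argument of \cite{FJM}.

\begin{claim}\label{clSecond}
If $p>1$ and $e_1,e_2\in W^{1,p}_\tau$, then $\rho\,\partial^2u\in L^p_\tau$.
\end{claim}

\begin{proof}
The matrices $G=I+\overline e_1$ and $H=\kappa^{-2}(I+\overline e_2\circ F)$ are bounded and uniformly positive, and $\partial F^TH\,\partial F=G$. By \eqref{eqKappa}, $\rho|\partial\kappa|\lesssim|y|+|\partial u|$. Hence Claim \ref{clDecay} and the chain rule show that $m=|\partial G|+|\partial H|$ satisfies $\rho m\in L^p_\tau$.

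Let $B\subset E$ be a Euclidean ball with center $x$ and small radius $t$, and let $G_B$, $H_B$ be the averages over $B$. The matrix $X=H_B^{1/2}\,\partial F\,G_B^{-1/2}$ satisfies
\[
|X^TX-I|\lesssim|G-G_B|+|H-H_B| .
\]
Apply (R3) to $H_B^{1/2}\circ F\circ G_B^{-1/2}$ on the largest concentric ball inside the ellipsoid $G_B^{1/2}B$, and use Poincar\'e's inequality on $B$. We get a constant matrix $Q$ such that
\[
\int_{B'}|\partial F-Q|^p\,dx\lesssim t^p\int_Bm^p\,dx,
\]
where $B'$ has center $x$ and radius $ct$, for a fixed $c>0$. If $\phi_{ct}$ is a standard mollifier at scale $ct$, this implies $|\partial(\phi_{ct}*\partial F)(x)|^p\lesssim t^{-n}\int_Bm^p\,dx$. So $\partial(\phi_{ct}*\partial F)$ is bounded in $L^p_{\mathrm{loc}}$ as $t\to0$, and $F\in W^{2,p}_{\mathrm{loc}}$ because $p>1$. At Lebesgue points the same inequality gives $|\partial^2F|\lesssim m$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmRigidity}]
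The vector $\exp_x^{-1}(x')$ is the gradient at $x$ of $-\frac12d(\cdot,x')^2$. Differentiating the formula $\cosh d(x,x')=1+|x-x'|^2/(2\rho(x)\rho(x'))$, we find that the components of $\zeta(x)=\exp_x^{-1}F(x)$ are
\[
\zeta=\rho\,Z(x,y),\qquad Z(x,y)=\frac{d}{\kappa\sinh d}\Big(y-\frac12|y|^2x\Big),
\]
where $\kappa$ and $d$ are the functions of $(x,y)$ given by \eqref{eqKappa}. As $d/\sinh d$ is a smooth function of $\cosh d$, the map $Z$ is smooth near the compact set $\{|x|\leq1,\ |y|\leq C,\ \kappa\geq C^{-1}\}$, and $Z(x,0)=0$. The Christoffel symbols of $b$ are $\rho^{-1}$ times linear functions of $x$. Since $y$ and $\partial u$ are bounded, the chain rule gives
\[
|\zeta|\lesssim|y|,\qquad|D\zeta|\lesssim|y|+|\partial u|,\qquad|D^2\zeta|\lesssim|y|+|\partial u|+\rho|\partial^2u|,
\]
the last inequality in the situation of Claim \ref{clSecond}. The theorem follows from Claims \ref{clDecay} and \ref{clSecond}.
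\end{proof}

\subsection{Covariance of the mass vector and of the mass aspect}\label{secCovariance}

Let $\Phi_1$, $\Phi_2$ be admissible charts for $(M,g)$. Theorem \ref{thmRigidity} applies with $p=2$ and $\tau=1/2$ and provides an isometry $A$. We have
\[
\cF(e_2,V,\chi_k)=\cF(A^*e_2,V\circ A,\chi_k\circ A),
\]
and composition with $A$ preserves $\cN$, $\cE^\alpha$ and the class of cutoff sequences. In the proofs we may therefore assume that $A=\id$. We keep the notation $F$, $h$, $\kappa$, $u$, $y$, and regard $u$ as a vector field on $\bH^n$. Its hyperbolic norm is $|y|$, and $|y|+|\partial u|\in L^\infty\cap L^2_{1/2}$ by Claim \ref{clDecay}.

\begin{lemma}\label{lmLinear}
If $A=\id$, then $\rho^{-1}(e_1-e_2-\lie_ub)\in\cI$. Consequently, for every $V\in\cE^0$ and every cutoff sequence,
\begin{equation}\label{eqDifference}
\cF(e_1,V,\chi_k)-\cF(e_2,V,\chi_k)=2\int T_V(u,D\chi_k)\,d\mu+o(1).
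\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqH}, $e_1-e_2-\lie_ub=(h-\lie_ub)+(F^*e_2-e_2)$ near infinity. We have $\overline{\lie_ub}=\partial u+\partial u^T+2(x\cdot y)I$. So \eqref{eqKappa} and \eqref{eqStrain} give $|h-\lie_ub|\lesssim|y|^2+|\partial u|^2$, and $\rho^{-1}(h-\lie_ub)\in L^1$.

For the second term, let $(\varphi_k)$ be a test sequence of $2$-tensors and put $\psi_k=\rho^{-n-1}\overline\varphi_k$. Then $|\psi_k|+\rho|\partial\psi_k|\lesssim\rho^{-n-1}$. Changing variables in the integral of $e_2$, we get for large $k$
\begin{multline*}
\int\rho^{-1}\langle F^*e_2-e_2,\varphi_k\rangle\,d\mu\\
=\int\Big\langle\overline e_2\circ F,\ \kappa^{-2}\,\partial F\,\psi_k\,\partial F^T-|\det\partial F|\,\psi_k\circ F\Big\rangle\,dx .
\end{multline*}
As $\rho$ is concave, it is bounded below by a multiple of $\rho(x)$ on the segment $[x,F(x)]$. Hence $|\psi_k\circ F-\psi_k|\lesssim\rho^{-n-1}|y|$. The integral is therefore at most a constant times
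\[
\int_{U_k}\rho^{-1}\,(|e_2|\circ F)\,\big(|y|+|\partial u|\big)\,d\mu,\qquad U_k=\supp\varphi_k\cup F^{-1}(\supp\varphi_k).
\]
The integrand is a fixed integrable function and $U_k$ leaves every compact set, so this tends to $0$. This proves the first assertion.

Now let $K_k=L^*(\chi_kV)-\chi_kT_V$. Since $(\rho K_k)$ is a test sequence, the left-hand side of \eqref{eqDifference} equals
\[
\int\langle\lie_ub,K_k\rangle\,d\mu+o(1)=-2\int(\divg K_k)(u)\,d\mu+o(1).
\]
By \eqref{eqDivFree}, $\divg K_k=-T_V(D\chi_k,\cdot)$.
\end{proof}

Formula \eqref{eqDifference} is the counterpart for measurable metrics of the identity used in \cite[Section 5.3]{GS}. Since $T_V=0$ for $V\in\cN$, it proves the following theorem.

\begin{theorem}\label{thmMass}
Let $\Phi_1$, $\Phi_2$ be admissible charts for $(M,g)$ and let $A$ be the isometry given by Theorem \ref{thmRigidity}. If the mass vector exists in one of the charts, then it exists in the other, and $p(e_2,V)=p(e_1,V\circ A)$ for all $V\in\cN$.
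\end{theorem}

For a general eigenfunction, the decay of $u$ does not force the integral in \eqref{eqDifference} to tend to zero. We will see that the existence of the two mass aspect functions does.

\begin{theorem}\label{thmAspect}
Let $\Phi_1$, $\Phi_2$ be admissible charts for $(M,g)$, let $A$ be the isometry given by Theorem \ref{thmRigidity}, and let $0\leq\alpha\leq\infty$. If the mass aspect function exists on $C^\alpha(\bS)$ in both charts, then
\[
p(e_2,V)=p(e_1,V\circ A)\qquad\text{for all }V\in\cE^\alpha .
\]
Equivalently, $P(e_2,v)=P(e_1,|A'|^{-1}\,v\circ A)$ for all $v\in C^\alpha(\bS)$.
\end{theorem}

\begin{proof}
Assume that $A=\id$, let $\chi_k=\chi(r-k)$ and put
\[
P_k(v)=\cF(e_1,\cD(v),\chi_k)-\cF(e_2,\cD(v),\chi_k).
\]
Each $P_k$ is a continuous linear form on $C^0(\bS)$, and $P_k(v)$ converges for every $v\in C^\alpha(\bS)$. We have to show that the limit is $0$.

\smallskip
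\emph{Step 1: smooth $v$, $n\leq6$.} Proposition \ref{propExpansion} gives $|T_V(u,D\chi_k)|\lesssim\rho^2|y|$. So
\begin{equation}\label{eqLowDim}
\Big|\int T_V(u,D\chi_k)\,d\mu\Big|^2\lesssim\int_{\{k\leq r\leq k+1\}}\rho^5\,d\mu\ \int_{\{r\geq k\}}\rho^{-1}|y|^2\,d\mu .
\end{equation}
The first factor is comparable to $\exp((n-6)k)$ and the second tends to $0$. By \eqref{eqDifference}, $P_k(v)\to0$.

\smallskip
\emph{Step 2: smooth $v$, $n\geq7$.} By the Banach--Steinhaus theorem, $\lim P_k$ is continuous on $C^\infty(\bS)$. It is thus enough to consider a spherical harmonic, $\Delta_\sigma v=-\lambda v$. By Theorem \ref{thmMass} we may assume that $\lambda>n-1$.

We have $V=f(r)v$ for some function $f$. Indeed, the component of $V$ along any spherical harmonic orthogonal to $v$ is an eigenfunction with zero boundary value, so it vanishes. By \eqref{eqVExpansion},
\begin{gather*}
T_V(\partial_r,\cdot)=f_1\,v\,dr+f_2\,dv,\\
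f_1=f''-f=\cO(s^3),\qquad f_2=f'-\coth(r)f=\cO(s).
\end{gather*}

The idea is to write $T_V(D\chi_k,\cdot)$ as the divergence of a tensor whose components have the weights in \eqref{eqCriterion}. On the sphere, $\divg_\sigma\thess v=-\beta\,dv$ with $\beta=\frac{n-2}{n-1}(\lambda-n+1)>0$. For functions $a(r)$ and $c(r)$ one computes
\begin{align*}
\divg\big(a\,\thess v\big)&=-\beta s^2a\,dv,\\
\divg\big(c\,dr\odot dv\big)&=\big(c'+(n-1)\coth(r)\,c\big)\,dv-\lambda s^2c\,v\,dr .
\end{align*}
Define
\[
c_k=-\frac{\chi_k'f_1}{\lambda s^2}=\cO(s),\qquad
a_k=\frac{c_k'+(n-1)\coth(r)\,c_k-\chi_k'f_2}{\beta s^2}=\cO(s^{-1}),
\]
and $\varphi_k=a_k\,\thess v+c_k\,dr\odot dv$. Then $\varphi_k$ is supported in $\{k\leq r\leq k+1\}$ and
\[
\divg\varphi_k=T_V(D\chi_k,\cdot).
\]
The first term of $\varphi_k$ is a section of $E_1$ and is $\cO(\rho)$. The second is a section of $E_2$ and is $\cO(\rho^2)$. By Theorem \ref{thmExistence}, both $e_1$ and $e_2$ satisfy \eqref{eqCriterion}, so $\int\langle e_i,\varphi_k\rangle\,d\mu\to0$ for $i=1,2$. As $(\rho\varphi_k)$ is a test sequence, Lemma \ref{lmLinear} gives
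\[
2\int T_V(u,D\chi_k)\,d\mu=-\int\langle\lie_ub,\varphi_k\rangle\,d\mu=\int\langle e_2-e_1,\varphi_k\rangle\,d\mu+o(1)\longrightarrow0 .
\]
Hence $P_k(v)\to0$.

\smallskip
\emph{Step 3: general $v$.} If $\alpha$ is an integer, $C^\infty(\bS)$ is dense in $C^\alpha(\bS)$ and the Banach--Steinhaus theorem concludes the proof. If $\alpha$ is finite and not an integer, extend $v$ to a compactly supported $C^\alpha$ function on $\bR^n$ and restrict its Littlewood--Paley decomposition to $\bS$. This gives $v=\sum_{j\geq0}v^{(j)}$, with $v^{(j)}$ smooth and $\|v^{(j)}\|_{C^m}\leq C_m2^{j(m-\alpha)}$ for every integer $m\geq0$. These bounds imply that, for every bounded sequence $(t_j)$, the series $\sum_jt_jv^{(j)}$ converges uniformly to an element of $C^\alpha(\bS)$. Therefore
\[
\sum_jt_jP_k(v^{(j)})=P_k\Big(\sum_jt_jv^{(j)}\Big)
\]
has a limit as $k\to\infty$. In other words, the elements $(P_k(v^{(j)}))_j$ of $\ell^1$ form a weakly Cauchy sequence. By Schur's theorem, such a sequence converges in norm. Its limit is $0$, because each entry tends to $0$ by Steps 1 and 2. Thus $P_k(v)=\sum_jP_k(v^{(j)})\to0$.
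\end{proof}

\begin{corollary}\label{corGS}
Let $\Phi_1$, $\Phi_2$ be admissible charts and assume that the mass vector exists in one of them. If $e_1,e_2\in L^1_\delta$ with $\delta\in[-1,1]$, then the mass aspect function exists on $C^{1-\delta}(\bS)$ in both charts, and $p(e_2,V)=p(e_1,V\circ A)$ for all $V\in\cE^{1-\delta}$.
\end{corollary}

\begin{proof}
By \eqref{eqTHolder}, $\langle T_V,e_i\rangle\in L^1$. Apply Theorems \ref{thmMass}, \ref{thmExistence}(2) and \ref{thmAspect}.
\end{proof}

The corollary covers all charts and all eigenfunctions for which $p(e,V)$ is defined in \cite[Proposition 4.2]{GS}. When $n=3$, every admissible chart has $e\in L^1_\delta$ for all $\delta<-1/2$. In this dimension, the existence of the mass vector in a single admissible chart thus yields a covariant mass aspect function on $C^\alpha(\bS)$, $\alpha>3/2$, in all of them.

\subsection{Counterexamples}\label{secExamples}

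We first check that the range of weights in Theorem \ref{thmRigidity} is optimal.

\begin{proposition}
If $\tau+\frac{n-1}p<0$, there are smooth charts at infinity for $(\bH^n,b)$ with $e_1,e_2\in W^{1,p}_\tau$ such that $\Phi_2\circ\Phi_1^{-1}$ is not at bounded distance from any isometry.
\end{proposition}

\begin{proof}
Take $\Phi_1=\id$ and $\Phi_2(r,\xi)=(r,\psi(\xi))$, where $\psi$ is a diffeomorphism of $\bS$ which is not conformal. Then $e_2=\cO(1)$ near infinity, so $e_2\in W^{1,p}_\tau$. The boundary map is $\psi$.
\end{proof}

Next we show that \eqref{eqCriterion} cannot always be achieved by a good choice of chart.

\begin{proposition}
For every $n\geq4$ there is a complete smooth metric $g=b+e$ on $\bH^n$, with $e\in W^{1,2}_{1/2}$ and $\scal^g+n(n-1)\in L^1_1$, whose mass aspect function does not exist on $C^\infty(\bS)$ in any admissible chart.
\end{proposition}

\begin{proof}
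Let $W\neq0$ be an algebraic Weyl tensor on $\bR^n$. The restriction $\Theta$ of $W_{iljm}x^lx^m\,dx^i\,dx^j$ to $\bS$ is nonzero, trace-free and divergence-free. Put $e=f(r)s^{-2}\Theta$, where $f$ is smooth and small, vanishes for $r\leq2$, and equals $r^{-1}\exp(-nr/2)$ for large $r$. Near infinity $e$ and its first two derivatives are bounded by a multiple of $f$, and $f\in L^2_{1/2}$. Since $\tr e=0$ and $\divg e=0$, we have $Le=0$. Hence $|\scal^g+n(n-1)|\lesssim f^2\in L^1_1$.

Let $\Phi_1=\id$ and suppose that the mass aspect function exists in an admissible chart $\Phi_2$. As before we may assume that $A=\id$. The tensors
\[
\varphi_k=\big(\chi(r-2k)-\chi(r-k+1)\big)\,s^{-1}\Theta=\cO(\rho)
\]
are divergence-free sections of $E_1$. So $\int\langle\lie_ub,\varphi_k\rangle\,d\mu=0$, and $\int\langle e_2,\varphi_k\rangle\,d\mu\to0$ by Theorem \ref{thmExistence}. Lemma \ref{lmLinear} then gives $\int\langle e,\varphi_k\rangle\,d\mu\to0$. This is a contradiction, because
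\[
\int\langle e,\varphi_k\rangle\,d\mu\gtrsim\int_k^{2k}\exp\Big(\frac{n-4}2\,r\Big)\frac{dr}r\geq\log2 .\qedhere
\]
\end{proof}

Finally, one may try to define the mass aspect function by means of the radial cutoff sequence alone. Let $V\in\cE^\infty$ and $n\leq6$. Estimate \eqref{eqLowDim} uses no existence assumption. It shows that, for any two admissible charts,
\[
\cF(e_1,V\circ A,\chi(r-k))-\cF(e_2,V,\chi(r\circ A^{-1}-k))\longrightarrow0 .
\]
So radial limits, taken about corresponding centers, are covariant. In higher dimensions they are not, even when $A=\id$.

\begin{proposition}
Let $n\geq7$ and $w\in C^\infty(\bS)$. There is a smooth admissible chart for $(\bH^n,b)$, at bounded distance from the identity and with $e=\cO(\rho^{n-3})$, such that for all $v\in C^\infty(\bS)$
\[
\lim_{k\to\infty}\cF\big(e,\cD(v),\chi(r-k)\big)=-\frac2{n-1}\int_{\bS}v\,\Delta_\sigma(\Delta_\sigma+n-1)w\,d\mu^\sigma .
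\]
\end{proposition}

\begin{proof}
Let $u=(1-\chi(r-R))\,s^{n-2}\,\nabla^\sigma w$, where $\nabla^\sigma w$ is the gradient on $\bS$. This vector field is $\cO(\rho^{n-3})$. For large $R$, the arrays $u/\rho$ and $\partial u$ are uniformly small, so $F(x)=x+u(x)$ is a diffeomorphism of the ball at bounded hyperbolic distance from the identity. Take $\Phi_1=F^{-1}$ and $\Phi_2=\id$. Then $e_2=0$ and $e=e_1=\cO(\rho^{n-3})$, which lies in $L^2_{1/2}$ because $n>6$. By Proposition \ref{propExpansion}, for large $r$,
\[
T_V(u,\partial_r)=-2s^{n-1}\langle dv_1,dw\rangle_\sigma+\cO(s^{n-1/2}).
\]
Since $d\mu=s^{1-n}\,dr\,d\mu^\sigma$ and $\int\chi'=-1$, formula \eqref{eqDifference} shows that the limit equals $4\int_{\bS}\langle dv_1,dw\rangle_\sigma\,d\mu^\sigma$. An integration by parts gives the stated expression.
\end{proof}

Thus, for $n\geq7$, every smooth function orthogonal to $1,x^1,\dots,x^n$ is the radial mass aspect of hyperbolic space itself in some admissible chart. When this function is not zero, Theorem \ref{thmAspect} implies that the mass aspect function does not exist in that chart. Unlike the existence of the mass vector, its existence therefore has to be assumed in both charts.

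\end{document}
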